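# Priorities and the Decidability of Context-Free Well-Quasi-Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one can decide whether the derivation relation of a finite set of context-free rules is a well-quasi-order. This settles a problem posed by Bucher, Ehrenfeucht and Haussler in 1985. We prove that the relation is a well-quasi-order as soon as it well-quasi-orders the powers of each single word, and that it can then be reflected into the priority embedding of Haase, Schmitz and Schnoebelen. The results also hold for erasing rules and for regular sets of right-hand sides.

## 1. Introduction

*Derivation relations* are a basic source of well-quasi-orders (wqos) on words. One fixes rules $a\to v$ that rewrite a letter into a word, and lets $u\le u'$ when $u'$ can be derived from $u$. The subword ordering arises in this way, and so does the superseding ordering of priority channel systems [HSS14]. When a derivation relation is a wqo, the set of words derivable from *any* language is regular [EHR83].

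It is therefore natural to ask which sets of rules yield a wqo. Ehrenfeucht, Haussler and Rozenberg answered this for rules that insert words from a finite set [EHR83]. Bucher, Ehrenfeucht and Haussler then considered all finite sets of non-erasing context-free rules, which they call *OS schemes*. They proved that one obtains a wqo if and only if every long enough word has a factor $aya$ derivable from the letter $a$ [BEH85]. These factors form a context-free language, so the criterion only gives a semi-decision procedure. They left decidability open, and asked whether certain necessary pumping conditions on periodic words are also sufficient.

Later progress concerns the rules induced by a morphism into a finite ordered semigroup. Kunc characterized the wqos among these when the order is equality [Kun05], and Klíma and Kolegar proved decidability for arbitrary orders [KK22]. In that setting the words derivable from a letter form a regular language by construction, which is not the case for general rules. Other decidability results fix the ordering and let the language vary, see *e.g.* [LLS25].

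In this paper we answer both questions of [BEH85] positively, for a class of rule sets that includes OS schemes and the ordered-semigroup case. Our starting point is the idea behind the *priority embedding* of [HSS14], a relative of the gap embedding of [SS85]: a letter may supersede an adjacent stretch of letters whose priorities do not exceed its own. General rules come with no priorities, so we compute them with a stack automaton. We use these priorities twice. They show that the derivation relation is a wqo in the positive case. They also let us stretch the derivations in a hypothetical aperiodic counterexample, until we can turn it into a periodic one.

### 1.1. Structure of this Paper

Section 2 states the main theorem and deduces decidability from it. Section 3 assigns priorities to the letters of a word, and Section 4 collects three combinatorial lemmata. Section 5 contains the main technical result, the passage from periodic words to arbitrary ones. Applications follow in Section 6.

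## 2. Context-Free Schemes

**Definition 2.1.** A *scheme* over a finite alphabet $A$ is a family $(K_a)_{a\in A}$ of regular languages $K_a\subseteq A^*$, given by finite automata. A derivation step replaces one occurrence of a letter $a$ by a word of $K_a$. We write $u\le v$ if $v$ is obtained from $u$ in zero or more steps. The scheme is *non-erasing* if no $K_a$ contains the empty word $\varepsilon$.

There is no distinction between terminals and nonterminals. We often use the fact that
$$uu'\le w\quad\text{iff}\quad w=vv'\text{ for some }v\ge u\text{ and }v'\ge u'. \tag{$*$}$$
The relation $\le$ is a *wqo* if every infinite sequence $u_0,u_1,\dots$ of words has indices $i<j$ with $u_i\le u_j$.

**Example 2.2.** OS schemes are the non-erasing schemes with all $K_a$ finite. The superseding ordering of [HSS14] has $A=\{0,\dots,d\}$ and $K_a=\{0a,1a,\dots,aa\}$. A morphism $\sigma$ from $A^+$ to a finite ordered semigroup gives the scheme $K_a=\{v\in A^+\mid\sigma(a)\le\sigma(v)\}$ studied in [KK22].

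### 2.1. The Main Theorem

**Definition 2.3.** A *pump* is a word $ay$ with $a\in A$, $y\neq\varepsilon$ and $a\le ay$. It is *closed* if $y$ ends with $a$. A word is *pump-free* if none of its factors is a pump, and *reduced* if none of its factors is a closed pump.

We recall the priority embedding. For $d\in\mathbb N$ and a finite set $\Gamma$, let $\Sigma_{d,\Gamma}=\{0,\dots,d\}\times\Gamma$, and call the first component of a letter its *priority*. For letters $e_1,\dots,e_n$, one has $e_1\cdots e_n\sqsubseteq y$ if
$$y=y_1e_1\cdots y_ne_n$$
where no letter of $y_i$ has higher priority than $e_i$.

**Fact 2.4** ([HSS14, Sections 3.2 and 4.2]). $(\Sigma_{d,\Gamma}^*,\sqsubseteq)$ is a wqo, and its maximal order type is below $\varepsilon_0$.

**Theorem 2.5.** *For every scheme, the following are equivalent.*

1. *The relation $\le$ is a wqo on $A^*$.*
2. *For every $w\in A^+$ there are $i<j$ with $w^i\le w^j$.*
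3. *For every $w\in A^+$, the infinite word $w^\omega$ contains a pump.*
4. *There are finitely many pump-free words.*
5. *There are finitely many reduced words.*
6. *For some $d$ and finite $\Gamma$, there is a map $\rho\colon A^*\to\Sigma_{d,\Gamma}^*$ with $|\rho(u)|=|u|+1$ such that $\rho(u)\sqsubseteq\rho(v)$ implies $u\le v$.*

For OS schemes, the equivalence of (1) and (5) is the theorem of [BEH85] quoted above. The essential new implication is (3)⇒(4).

*Proof.* The implications (1)⇒(2) and (4)⇒(3) are immediate, and (6)⇒(1) follows from Fact 2.4. We prove (2)⇒(3) in Corollary 4.2, (3)⇒(4) in Section 5, and (5)⇒(6) in Proposition 3.3. Finally, (3) and (4) together give (5), by Lemma 4.4 with $Y=A^*$. ∎

**Theorem 2.6.** *It is decidable whether the derivation relation of a given scheme is a wqo.*

*Proof.* The pumps form an effectively context-free language. For a given $n$, we can thus decide whether every word of length $n$ contains a pump. For a given $w$, we can decide whether $w^\omega$ contains a pump, since its factors form a regular language. Search in parallel for an $n$ that passes the first test and a $w$ that fails the second. By Theorem 2.5, the first search succeeds exactly when $\le$ is a wqo, and the second exactly when it is not. ∎

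**Remark 2.7.** Theorem 2.5 fails for unrestricted sets of rules. Over two letters, take the non-regular languages $K_a=\{ayaya\mid y\in A^*\}$. Conditions (2) and (3) hold. However, the overlap-free words form an antichain, and by Thue's theorem there are infinitely many of them.

### 2.2. Normal Schemes

Conditions (3)–(5) depend only on the relations $a\le v$ with $v\ne\varepsilon$. These are unchanged if we replace $K_a$ by the regular language
$$\{v_1\cdots v_k\neq\varepsilon\mid b_1\cdots b_k\in K_a\text{ for letters }b_i\text{ with }b_i\le v_i\text{ and }|v_i|\le1\}.$$
Indeed, in a derivation tree we can delete the subtrees with empty yield, and collapse into leaves the proper subtrees that yield one letter.

We call the resulting scheme *normal*. It is non-erasing, and whenever $a\le v$ with $|v|\ge2$ there is a derivation tree in which *every inner node spans at least two letters*. We assume normality in Lemma 4.4 and Section 5, and use only such trees there.

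## 3. Priorities from Pumps

We define a deterministic automaton whose states are the reduced words, viewed as stacks. Let $s$ be reduced and $c\in A$.

- If $sc$ is reduced, put $s\cdot c=sc$.
- Otherwise $sc$ ends with a closed pump. Write $sc=s'cyc$, where $cyc$ is the shortest such suffix, and put $s\cdot c=s'c$. This is a prefix of $s$.

In both cases $s\cdot c$ is reduced, ends with $c$, and satisfies $s\cdot c\le sc$. Extending the action to words, we get $s\cdot u\le su$.

A letter will have high priority when the stack is low just after reading it. The next lemma says that a letter then supersedes any loop that follows it and contains no higher priority. In spirit, it is the bounded-depth argument of [EHR83].

**Lemma 3.1 (Superseding).** *Let $s$ be a reduced word ending with $a$. If $s\cdot z=s$, and $|s\cdot z'|\ge|s|$ for every prefix $z'$ of $z$, then $a\le az$.*

*Proof.* Write $s=s_0a$. We show by induction on the prefix $z'$ that $s\cdot z'=s_0ar$ for some $r$ with $ar\le az'$. This is clear for $z'=\varepsilon$, and it is preserved when the next letter $c$ is pushed.

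Otherwise $s_0arc=s'cyc$ with $c\le cyc$, and the new state is $s'c$. As $|s'c|\ge|s|$, we have $s'=s_0t$ for some $t$. The word $tc$ is a nonempty prefix of $arc$, so it begins with $a$. Moreover $tc\le tcyc=arc\le az'c$.

For $z'=z$ we have $r=\varepsilon$, which proves the lemma. ∎

**Example 3.2.** Let $K_a=\{aa,aba\}$ and $K_b=\{bb,bab\}$. The reduced words are $\varepsilon,a,b,ab,ba$. On $abbaab$ the automaton visits $a,ab,ab,a,a,ab$, so $a$ has priority over $b$. On a word that starts with $b$, the roles are exchanged.

**Proposition 3.3.** *Condition (5) implies condition (6).*

*Proof.* Let $Q$ be the finite set of reduced words, $d$ their maximal length, and $\Gamma=Q\times(A\cup\{\#\})$. For $u=c_1\cdots c_n$, let $s_i=\varepsilon\cdot c_1\cdots c_i$ and
$$e_i=\bigl(d-|s_i|,(s_{i-1},c_i)\bigr)\quad(1\le i\le n),\qquad e_{n+1}=\bigl(0,(s_n,\#)\bigr).$$
Put $\rho(u)=e_{n+1}e_n\cdots e_1$. The word is reversed because the gaps of $\sqsubseteq$ precede their letter.

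Assume $\rho(u)\sqsubseteq\rho(v)$. Since $\#$ occurs only in the first letter of $\rho(v)$, we have $\rho(v)=e_{n+1}y_ne_n\cdots y_1e_1$. Accordingly $v=c_1z_1\cdots c_nz_n$, where $z_i$ corresponds to the reversal of $y_i$.

The labels of $e_i$ and $e_{i+1}$ show that the run on $v$ is in state $s_i$ both before and after $z_i$. The bound on the priorities in $y_i$ says that the states in between have length at least $|s_i|$. Lemma 3.1 gives $c_i\le c_iz_i$ for all $i$, hence $u\le v$. ∎

## 4. Finding Pumps

The lemmata of this section relate several forms of pumping. Equivalences of this kind go back to [BEH85]. We prove them in the generality that we need.

### 4.1. Growing Derivations

Consider a chain $u_0\le u_1\le\cdots$. By $(*)$ we can cut each $u_{n+1}$ into factors derived from the letters of $u_n$. Once these cuts are fixed, the letter occurrences form an ordered forest whose $n$th level is $u_n$.

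A node is *alive* if it has descendants on every later level. An alive node has an alive child, and the letter of any other node derives $\varepsilon$. A node is *growing* if its number of alive descendants on level $n$ tends to infinity. The following argument is familiar from the study of iterated morphisms.

**Lemma 4.1.** *If for some $N$ every $u_n$ has a growing node among its first $N$ letters, then some $u_n$ contains a pump.*

*Proof.* Let $g_n$ be the leftmost growing node of $u_n$. A node is growing exactly when one of its children is, so $g_{n+1}$ is a child of $g_n$. The number of alive nodes to the left of $g_n$ is below $N$ and never decreases. It increases whenever $g_{n+1}$ has an alive left sibling, so this does not happen from some level $n_0$ on.

Choose $n\ge n_0$ such that the letter $a$ of $g_n$ labels infinitely many $g_{n'}$. Among these, take $n'>n$ so large that $g_n$ has two alive descendants in $u_{n'}$. The descendants of $g_n$ in $u_{n'}$ spell a word $zay$, where the displayed $a$ is $g_{n'}$. No node of $z$ is alive, so $z$ derives $\varepsilon$ and $y\ne\varepsilon$. Thus $a\le zay\le ay$. ∎

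**Corollary 4.2.** *Condition (2) implies condition (3).*

*Proof.* Let $w^i\le w^j$ with $i<j$. Then $i\geq1$, and $w^n\le w^{n+j-i}$ for all $n\ge i$. Hence $W\le W^e$ for $W=w^i$ and $e=1+j-i\ge2$.

Take $u_n=W^{e^n}$, rewriting every copy of $W$ into $W^e$. Each copy contains an alive node. It has $e^k$ copies descending from it $k$ levels later, so it also contains a growing node. Lemma 4.1 applies with $N=|W|$. ∎

### 4.2. Closing Pumps

**Lemma 4.3.** *Assume (3). Every $w\in A^+$ has a factorization $w=w_1aw_2$ with $a\in A$ and $a\le(aw_2w_1)^ka$ for some $k\ge1$.*

*Proof.* We use induction on $|w|$. The claim is invariant under cyclic shifts of $w$, so we may assume that a pump $ay$ is a prefix of $w^\omega$. Write $w^q=ayr$, where $r$ is a proper suffix of $w$. If $|r|=|w|-1$, then $ay=w^{q-1}a$ with $q\ge2$, and we are done.

Otherwise $ar$ is shorter than $w$, and the induction hypothesis applies to it. There are two cases.

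- If $a\le(ar)^ka$, then $a\le(ayr)^ka=w^{qk}a$.
- If $r=r_1br_2$ and $b\le(br_2ar_1)^kb$, write $w=w_1br_2$. Then $b\le(br_2ayr_1)^kb=(br_2w_1)^{qk}b$. ∎

A *class* is a language $Y$ that is closed under taking factors, and such that $u\le v\in Y$ implies $u\in Y$.

**Lemma 4.4.** *Assume (3). A class $Y$ with finitely many pump-free words has finitely many reduced words.*

*Proof.* Suppose not. By Kőnig's Lemma there is an infinite word $x$ whose factors are all reduced words of $Y$.

Given a nonempty factor $u$, replace pumps $ay$ by $a$ as long as possible. This gives a pump-free word $r(u)=b_1\cdots b_k$ in $Y$. It also gives a factorization $u=u_1\cdots u_k$ in which $b_i\le u_i$ and $u_i$ begins with $b_i$.

The map $r$ takes finitely many values. By Ramsey's Theorem, a suffix of $x$ is a product of factors with the same image $w$. By Lemma 4.3, $w^\omega$ contains a closed pump $aza$. Replace each of its letters except the last by the corresponding factor of $x$. The result is a factor of $x$ that is derivable from $a$, has length at least two, and begins and ends with $a$. This contradicts the choice of $x$. ∎

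## 5. From Periodic Words to All Words

In this section we prove (3)⇒(4). We fix a normal scheme that satisfies (3) but not (4), and derive a contradiction.

We first choose a minimal space of bi-infinite pump-free words. We then show that, outside a negligible set, the two ends of a derivation in this space can be moved independently (Section 5.3). The relevant information about each end turns out to be finite (Section 5.4). This allows us to transfer a pump from a periodic word into the space (Section 5.5).

### 5.1. A Minimal Counterexample

Call a class *wild* if it has infinitely many pump-free words, or equivalently one of each length. The class $A^*$ is wild. The intersection of a chain of wild classes is wild, because there are finitely many words of each length. By Zorn's Lemma there is a minimal wild class $Y$.

Give $A^{\mathbb Z}$ the product topology, and let $T$ be the shift, $(T\xi)(i)=\xi(i+1)$. The points whose factors are all pump-free words of $Y$ form a closed shift-invariant set, which is nonempty by compactness. Let $X$ be a minimal nonempty closed shift-invariant subset of it, and let $F\subseteq Y$ be the set of finite factors of its points. Thus **$F$ contains no pump**.

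We write $\xi[i,j)=\xi(i)\cdots\xi(j-1)$ and $[u]=\{\xi\in X\mid\xi[0,|u|)=u\}$. As in every minimal subshift, each nonempty open $O\subseteq X$ has a *return bound*: a number $N$ such that any $N$ consecutive points of any orbit include a point of $O$. By (3), $X$ has no periodic point. It therefore has no isolated point either.

We need a standard fact about finite automata running along a minimal system.

**Lemma 5.1.** *Let $C$ be a compact metric space and $S\colon C\to C$ a continuous open map whose forward orbits are all dense. Let $Q$ be finite, and let $\Phi(\xi,s)=(S\xi,f(\xi,s))$ with $f\colon C\times Q\to Q$ locally constant. The closure of any forward $\Phi$-orbit contains a nonempty closed set $M$ such that*

- *$\Phi(M)\subseteq M$, and every forward orbit in $M$ is dense in $M$;*
- *the interior of $M$, taken in $C\times Q$, is dense in $M$.*

*Proof.* Take $M$ minimal among the nonempty closed subsets of the orbit closure with $\Phi(M)\subseteq M$. This gives the first item.

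The projection of $M$ to $C$ is closed and contains a forward $S$-orbit, so it is $C$. Hence one of the finitely many closed sets $\{\xi\mid(\xi,s)\in M\}$ has nonempty interior, and so does $M$. Since $\Phi$ is open, it maps the interior of $M$ into itself. The interior thus contains a forward orbit, which is dense in $M$. ∎

### 5.2. Stretching Factors

For a language $K$, define two binary relations on $X$:
$$E_K=\{(\xi,T^n\xi)\mid \xi\in X,\ n\ge0,\ \xi[0,n)\in K\},\qquad D_K=\text{the interior of the closure of }E_K.$$
Thus $(\alpha,\beta)\in D_K$ when $E_K$ is dense in an open rectangle around $(\alpha,\beta)$. Informally, factors in $K$ can then start in any context near $\alpha$ and end in any context near $\beta$.

For a word $u$, we write $E_u$ and $D_u$ for the case $K=\{v\mid u\le v\}$. Note that $u\le v$ implies $D_v\subseteq D_u$. We compose relations from left to right.

**Lemma 5.2.**

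- (a) *The relations $D_K\circ E_{K'}$, $E_K\circ D_{K'}$ and $D_K\circ D_{K'}$ are contained in $D_{KK'}$.*
- (b) *Every nonempty open subset of $D_K$ contains pairs $(\xi,T^n\xi)$ with $\xi[0,n)\in K$ and $n$ arbitrarily large.*
- (c) *If $a\in A$ and $(\alpha,\beta)\in D_a$, then $\alpha(0)\ne a$.*

*Proof.* (a) Let $(\alpha,\beta)\in D_K$ and $v=\beta[0,n)\in K'$. Take an open rectangle $L\times R\subseteq D_K$ around $(\alpha,\beta)$ with $R\subseteq[v]$. The homeomorphism $\mathrm{id}\times T^n$ maps $E_K\cap(L\times R)$ into $E_{KK'}$, so $L\times T^nR\subseteq D_{KK'}$. The second inclusion is symmetric.

For the third, it suffices to consider nonempty open rectangles $L\times P\subseteq D_K$ and $P\times R\subseteq D_{K'}$. A dense set of points $\xi\in L$ have an $E_K$-successor in $P$. For each of them, $\{\xi\}\times R\subseteq D_{KK'}$ by the second inclusion. The closure of $E_{KK'}$ therefore contains $L\times R$.

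(b) The graph of each $T^n$ is closed, and has empty interior because $X$ has no isolated point. Removing finitely many such graphs leaves a nonempty open subset of $D_K$, and this subset meets $E_K$.

(c) Otherwise, (b) applied to $D_a\cap([a]\times X)$ gives a pump in $F$. ∎

By (a), a chain of $E$-steps and $D$-steps that contains at least one $D$-step is a $D$-step for the concatenated label.

### 5.3. Planted Letters Get the Highest Priority

The next lemma is the heart of the proof. We contract some occurrences of a factor $v$ into a letter $b\le v$, and run the automaton of Section 3 on the result. An original letter cannot supersede anything, as this would give a pump in $F$. The highest recurring priority must therefore belong to a planted $b$, which can then supersede arbitrarily long stretches.

**Lemma 5.3.** *There is a dense shift-invariant set $X_0\subseteq X$ such that, for all $\xi\in X_0$, $b\in A$ and $\ell\ge2$,*
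$$b\le\xi[0,\ell)\quad\text{implies}\quad(\xi,T^\ell\xi)\in D_b.$$

*Proof.* Fix $b\le v$ with $\ell=|v|\ge2$. The set of $\xi\in[v]$ with $(\xi,T^\ell\xi)\notin D_b$ is closed. It suffices to show that its interior is empty. By Baire's Theorem we then obtain $X_0$ by removing all shifts of these countably many sets.

So let $U\subseteq[v]$ be nonempty and open. We must find $\xi\in U$ with $(\xi,T^\ell\xi)\in D_b$. As $X$ has no periodic point, we can shrink $U$ so that it is clopen and $U,TU,\dots,T^{\ell-1}U$ are pairwise disjoint.

*Planting the letter $b$.* Let $C=X\setminus(TU\cup\dots\cup T^{\ell-1}U)$, a clopen set containing $U$. For $\xi\in C$, define
$$(S\xi,\lambda(\xi))=\begin{cases}(T^\ell\xi,\;b)&\text{if }\xi\in U,\\(T\xi,\;\xi(0))&\text{otherwise.}\end{cases}$$
Then $S$ is the first-return map of $T$ to $C$. It is continuous and open, and its forward orbits are dense.

Let $F'$ consist of the words $\lambda(\xi)\lambda(S\xi)\cdots\lambda(S^{n-1}\xi)$ for $\xi\in C$ and $n\geq0$. We call a letter of such a word *planted* if it comes from a point of $U$. Expanding each planted letter into $v$ gives a word of $F$. Hence
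$$Y'=\{u\mid u\le u'\text{ for some }u'\in F'\}$$
is contained in $Y$, and it is a class by $(*)$.

*The class $Y'$ is strictly smaller than $Y$.* Suppose that $F\subseteq Y'$. Each $u\in F$ then satisfies $u\le u'\le u''$, where $u'\in F'$ and $u''\in F$ is its expansion. Let $N$ be a return bound for $U$. Any $N$ consecutive letters of $u'$ include a planted one. As the scheme is non-erasing, any $N$ consecutive letters of $u$ give rise to more than $N$ letters of $u''$.

Iterating from a word of length $N$, we get a chain $u_0\le u_1\le\cdots$ in $F$. All its nodes are alive, and the descendants of the first $N$ letters of any $u_n$ increase in number at every level. Lemma 4.1 gives a pump in $F$, which is impossible. So $Y'\ne Y$.

By minimality of $Y$, the class $Y'$ is not wild. By Lemma 4.4, the set $Q'$ of its reduced words is finite.

*The highest priority.* Let $Q=Q'\cup\{\bot\}$ and
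$$\Phi(\xi,s)=(S\xi,\;s\cdot\lambda(S\xi)),$$
where states outside $Q'$ are replaced by the sink $\bot$. Consider the orbit of a point $(\xi,\lambda(\xi))$. Its states have the form $\varepsilon\cdot u'\le u'$ with $u'\in F'$, so they lie in $Q'$. Let $M$ be given by Lemma 5.1 for this orbit. For every $(\zeta,s)\in M$, the state $s$ is in $Q'$ and ends with $\lambda(\zeta)$, because this closed condition holds along the orbit.

Let $s$ be a shortest state occurring in $M$, and let $a$ be its last letter. The interior of $M$ is dense in $M$, so $O\times\{s\}\subseteq M$ for some nonempty open $O\subseteq C$.

Take any $\xi\in O$ and any nonempty open $O'\subseteq O$. There is $n\ge1$ with $\Phi^n(\xi,s)\in O'\times\{s\}$, and no state on the way is shorter than $s$. Lemma 3.1 gives
$$a\;\le\;\lambda(\xi)\lambda(S\xi)\cdots\lambda(S^n\xi)\;\le\;\xi[0,k),$$
where $k\ge2$ and $T^k\xi=S^{n+1}\xi$.

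If $\xi\notin U$, then $a=\xi(0)$ and $\xi[0,k)$ is a pump in $F$. Therefore $O\subseteq U$ and $a=b$. It follows that $(\xi,T^k\xi)\in E_b$, with $T^k\xi=T^\ell S^n\xi\in T^\ell O'$. Since $\xi$ and $O'$ were arbitrary, $O\times T^\ell O\subseteq D_b$. Any point of $O$ is thus as required. ∎

### 5.4. Finitely Many Blocks

We first show that each $D_b$ is a difunctional relation.

**Lemma 5.4.** *Let $b\in A$. If $D_b$ contains $(\alpha',\beta)$, $(\alpha,\beta)$ and $(\alpha,\beta')$, then it contains $(\alpha',\beta')$.*

*Proof.* The set $D_b$ is open and forward orbits are dense. Hence some $\gamma=T^n\beta$ with $n\ge1$ is so close to $\alpha$ that $(\gamma,\beta)$ and $(\gamma,\beta')$ are in $D_b$. Let $y=\beta[0,n)$, so that $(\beta,\gamma)\in E_y$. We apply Lemma 4.3 to the word $by$.

Suppose that it selects a letter of $y$, that is, $y=y_1ay_2$ and $a\le(ay_2by_1)^ka$. Let $\delta=T^{|y_1|}\beta$, so that $\delta(0)=a$. We have
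$$(\delta,\gamma)\in E_{ay_2},\qquad(\gamma,\beta)\in D_b,\qquad(\beta,\delta)\in E_{y_1}.$$
Following this cycle $k$ times and then reading $a$, we get $(\delta,T\delta)\in D_{(ay_2by_1)^ka}\subseteq D_a$. This contradicts Lemma 5.2(c).

Therefore $b\le(by)^kb$ for some $k\geq1$. The chain $\alpha',\beta,\gamma,\dots,\beta,\gamma,\beta'$, with $k$ visits to $\gamma$, shows that $(\alpha',\beta')\in D_{(by)^kb}\subseteq D_b$. ∎

By Lemma 5.4, any two sets of the form $\{\beta\mid(\alpha,\beta)\in D_b\}$ are equal or disjoint. So $D_b$ is a union of nonempty open rectangles $L\times R$ whose *left sides* $L$ are pairwise disjoint and whose *right sides* $R$ are pairwise disjoint. We call these rectangles the *blocks* of $D_b$.

We now use the regularity of the languages $K_a$. Fix a morphism $\varphi$ from $A^*$ to a finite monoid such that $\varphi(u)$ determines both $\min(|u|,2)$ and the membership of $u$ in each $K_a$.

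**Lemma 5.5.** *Each $D_b$ has finitely many blocks.*

*Proof.* We first choose a finite family $\mathcal L$ of open sets. Apply Lemma 5.1 to the map $(\xi,\mu)\mapsto(T\xi,\mu\,\varphi(\xi(0)))$ and the orbit of some point $(\zeta,1)$. At some time $m\ge1$ this orbit is in the interior of $M$. Put $\nu=\varphi(\zeta[0,m))$ and $H=\varphi^{-1}(\nu)$.

There is a nonempty open $O\subseteq[\zeta[0,m)]$ with $T^mO\times\{\nu\}\subseteq M$. For every $\xi\in O$, the orbit of $(\xi,1)$ is in $M$ at time $m$. It then visits every nonempty open subset of $T^mO\times\{\nu\}$. Thus
$$O\times T^mO\subseteq D_H.$$

Next we shrink $O$. Consider in turn each $t\in\{0,\dots,m\}$ and each $c\in A$. If $T^tO$ meets a left side of $D_c$, shrink $O$ so that $T^tO$ lies inside that side, and then do the same for right sides. Afterwards only finitely many blocks have a side meeting $O\cup TO\cup\dots\cup T^mO$. Let $\mathcal L$ consist of $O$ and the left sides of these blocks, and let $N$ be a return bound for $O$.

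Now let $L\times R$ be any block of $D_b$. By Lemma 5.2(b), it contains a pair $(\xi,T^n\xi)$ with $b\le\xi[0,n)$ and $n\ge N+m$. For fixed $n$ these conditions on $\xi$ are open, so we may take $\xi\in X_0$. Choose $0\le p<N$ with $T^p\xi\in O$, and a derivation tree for $b\le\xi[0,n)$. There are two cases.

- Some inner node, labeled $c$, spans an interval $[i,j)$ with $i$ or $j$ in $\{p,\dots,p+m\}$. By Lemma 5.3, $(T^i\xi,T^j\xi)$ lies in a block $L'\times R'$ of $D_c$, and $L'\in\mathcal L$. Put $K=\{v\mid c\le v\}$.
- There is no such node. Then the leaves $p,\dots,p+m-1$ are consecutive children of a single node. Put $i=p$, $j=p+m$, $L'\times R'=O\times T^mO$ and $K=H$.

In both cases $i<N+m$ and $(T^i\xi,T^j\xi)\in L'\times R'\subseteq D_K$. Moreover $b\le\xi[0,i)\,v\,\xi[j,n)$ for every $v\in K$. In the second case this holds because $\varphi$ recognizes the sets of right-hand sides.

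By Lemma 5.2(a), every $\alpha\in[\xi[0,i)]\cap T^{-i}L'$ satisfies $(\alpha,T^n\xi)\in D_b$. As $T^n\xi\in R$, this forces $\alpha\in L$. So $L$ contains a nonempty set of the form $[u]\cap T^{-|u|}L'$ with $|u|<N+m$ and $L'\in\mathcal L$. There are finitely many such sets, and the left sides of $D_b$ are disjoint. ∎

### 5.5. Wrapping It Up

Let the *color* $\chi(\xi)$ of a point be the set of sides, of blocks of any $D_b$, that contain it. By Lemma 5.5 there are finitely many colors. Whether $(\alpha,\beta)\in D_b$ depends only on $\chi(\alpha)$ and $\chi(\beta)$.

Fix $\xi\in X_0$, and for $i\in\mathbb Z$ let
$$I(i)=\bigl\{\bigl(\chi(T^h\xi),\varphi(\xi[h,i))\bigr)\;\big|\;h\le i\bigr\}.$$
The map $I$ takes finitely many values. After shifting $\xi$, we may assume that $I(0)=I(p)$ for some $p\ge1$. Define the periodic word $\pi=(\xi[0,p))^\omega$ and the points $\alpha_t=T^{t\bmod p}\xi$ for $t\geq0$. Note that $\alpha_t(0)=\pi(t)$.

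**Lemma 5.6.** *For all $0\le s\le t$ there are $\zeta\in X_0$ and $k\ge0$ with*
$$\chi(\zeta)=\chi(\alpha_s),\qquad T^k\zeta=\alpha_t,\qquad\varphi(\zeta[0,k))=\varphi(\pi[s,t)).$$

*Proof.* It suffices to show that $(\chi(\alpha_s),\varphi(\pi[s,t)))\in I(t\bmod p)$, which we do by induction on $t$. For $t=s$, take $h=t\bmod p$. For the induction step, let $r=t\bmod p$. If $(\kappa,\mu)\in I(r)$, then $(\kappa,\mu\,\varphi(\xi(r)))\in I(r+1)$. We conclude since $\xi(r)=\pi(t)$ and $I(r+1)=I((t+1)\bmod p)$. ∎

**Lemma 5.7.** *If $b\in A$, $t-s\ge2$ and $b\le\pi[s,t)$, then $(\alpha_s,\alpha_t)\in D_b$.*

*Proof.* We use induction on the derivation tree. The children of the root spell a word $z_0b_1z_1\cdots b_rz_r\in K_b$, where the $b_l$ label inner nodes and the $z_l$ are possibly empty runs of leaves. Write $z_l=\pi[s_l,t_l)$. Then $s_0=s$ and $t_r=t$, and the node $b_l$ spans $[t_{l-1},s_l)$.

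For each $l$, Lemma 5.6 gives a point $\zeta_l\in X_0$ and a word $z_l'=\zeta_l[0,k_l)$ with
$$\chi(\zeta_l)=\chi(\alpha_{s_l}),\qquad T^{k_l}\zeta_l=\alpha_{t_l},\qquad\varphi(z_l')=\varphi(z_l).$$
In particular $z_0'b_1z_1'\cdots b_rz_r'\in K_b$.

If $r=0$, then $b\le z_0'$, and $|z_0'|\ge2$ by the choice of $\varphi$. Lemma 5.3 gives $(\zeta_0,\alpha_t)\in D_b$.

If $r\ge1$, the induction hypothesis gives $(\alpha_{t_{l-1}},\alpha_{s_l})\in D_{b_l}$ for $1\le l\le r$. Hence also $(\alpha_{t_{l-1}},\zeta_l)\in D_{b_l}$, as the colors agree. Lemma 5.2(a), applied to the chain $\zeta_0,\alpha_{t_0},\zeta_1,\alpha_{t_1},\dots,\zeta_r,\alpha_{t_r}$, again gives $(\zeta_0,\alpha_t)\in D_b$.

In both cases the lemma follows from $\chi(\zeta_0)=\chi(\alpha_s)$. ∎

By (3), the periodic word $\pi$ contains a pump $\pi[s,t)$. Let $a$ be its first letter. Lemma 5.7 gives $(\alpha_s,\alpha_t)\in D_a$, while $\alpha_s(0)=a$. This contradicts Lemma 5.2(c), and completes the proof of Theorem 2.5. ∎

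## 6. Applications

### 6.1. Total Regulators

A scheme is a *total regulator* if the set ${\uparrow}L$ of words derivable from $L$ is regular for every language $L$. This notion was the motivation of [BEH85], where its equivalence with the wqo property is proved for a wide class of derivation relations. It now becomes effective, with witnesses of a very simple form.

**Corollary 6.1.** *It is decidable whether a non-erasing scheme is a total regulator. If it is not, one can compute a word $w$ such that ${\uparrow}\{w^{n^2}\mid n\in\mathbb N\}$ is not regular.*

*Proof.* A language that is upward closed for a wqo compatible with concatenation is regular [EHR83]. So the scheme is a total regulator if $\le$ is a wqo.

Otherwise the algorithm of Theorem 2.6 finds a word $w$ such that $w^\omega$ contains no pump. By the proof of Corollary 4.2, and since derivations do not shorten words, the powers of $w$ form an antichain. For $L=\{w^{n^2}\mid n\in\mathbb N\}$ we then have ${\uparrow}L\cap w^*=L$, which is not regular. ∎

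### 6.2. Order Types and Channel Systems

The map $\rho$ of condition (6) sends a sequence with no increasing pair to another such sequence. With Fact 2.4, this bounds all the wqos under consideration.

**Corollary 6.2.** *If the derivation relation of a scheme is a wqo, then its maximal order type is below $\varepsilon_0$.*

A scheme can also be read as a policy for unreliable channels, under which the contents $v$ of a channel may at any time be replaced by some $u\le v$. Transitions are then compatible with $\le$, for the same reason as in [HSS14]: a larger configuration can first move to the smaller one. Theorem 2.6 thus decides whether channel systems with a given policy are well-structured with respect to $\le$.

## 7. Concluding Remarks

We showed that a context-free derivation relation is either reflected into a priority embedding, or fails to be a wqo already on the powers of one word. Both alternatives have finite certificates, which makes the problem of [BEH85] decidable.

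Our proof uses compactness and gives no explicit bound on the size of these certificates, so the complexity of the problem remains open. We also do not know whether decidability extends to context-free sets $K_a$. In Section 5, regularity is needed only from Lemma 5.5 on.
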